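\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
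\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Kac-Rice formula without continuity or transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a Kac-Rice formula for the expected measure of the set of points where the graph of an arbitrary random $\mC^1$ map meets a rectifiable set. The only hypothesis is that the density of the one-point law is finite at each point of that set. If this too is dropped, the formula still gives the absolutely continuous part of the expected measure of the regular intersections.

We then characterize the maps for which the formula can be computed from the law of the first jet. A conditional first moment of the second derivative is enough, and no smaller moment is: there is a smooth stationary process with standard Gaussian first jet and no zeros.

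For Gaussian fields we remove non-degeneracy and replace $\mC^1$ paths by a Lipschitz condition in mean square. We also extend the It\^o-Ylvisaker theorem to every dimension and codimension, for fields with independent components.
\end{abstract}
\maketitle
\tableofcontents

\subsection{Overview}
Let $X\colon O\to\R^k$ be a random $\mC^1$ map on an open set $O\subset\R^m$, with Jacobian $J_k(d_pX)$, and let $\rho_{X(p)}$ be the density of $X(p)$. The \emph{Kac-Rice formula}
\begin{equation}\label{eq:KR}
\E\,\mH^{m-k}(X^{-1}(u))=\int_O\E\left\{J_k(d_pX)\,\big|\,X(p)=u\right\}\rho_{X(p)}(u)\,dp
\end{equation}
expresses the mean size of a level set through one-point quantities. By the coarea formula it holds for almost every $u$, see \cite{Br,Za}. The difficulty is to prove it at a prescribed level, where the right hand side has no meaning until a version of the conditional law has been chosen. The standard references are \cite{AT,AW}.

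Stecconi \cite{St} extended the formula to the number of points in the preimage of a submanifold under a random map between manifolds. His theorem has eight hypotheses, called KROK. Besides $\mC^1$ paths and a condition on dimensions, they ask that $X(p)$ has a density on a smoothly varying submanifold $S_p$, that both $X$ and $S_p$ are transverse to the target, and that the density and the conditional law of the whole path are jointly continuous in the point and in the value. Mathis and Stecconi \cite{MS} treated zero sets of positive dimension under analogous hypotheses. For level sets, the most general result that we know is due to Armentano, Aza\"is and Le\'on \cite{AAL}. They do not assume transversality. They require the density to be continuous in the value and locally uniformly bounded, and the conditional law of the path to be continuous in the value. For Gaussian fields this amounts to $\mC^1$ paths and non-degenerate values.

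Our main result, Theorem \ref{thm:main}, removes all the transversality and continuity hypotheses, the uniform bounds and the submanifolds $S_p$. The target is any rectifiable subset of $M\times N$ and the intersection has any dimension. We attach to every random $\mC^1$ map a canonical kernel $\kappa$, which equals ``density times conditional law'' under the usual continuity assumptions, and we show that the formula holds with this kernel as soon as the density is pointwise finite. The three results above are special cases. Neither of the two remaining hypotheses, $\mC^1$ paths and finite density, can be omitted.

The right hand side of \eqref{eq:KR} involves only the law of $(X(p),d_pX)$, so one would like the hypotheses to involve only that law as well. We show that this is impossible, and we determine what is needed instead. If the law of the first jet is continuous at the level, the inequality ``$\le$'' in \eqref{eq:KR} always holds, and Theorem \ref{thm:jet} gives a necessary and sufficient condition for equality. Theorem \ref{thm:second} gives a sufficient condition on the one-point law of the \emph{second} jet, with an optimal exponent.

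For Gaussian fields, Theorem \ref{thm:gauss} allows the rank of the covariance to vary and does not require $\mC^1$ paths. It yields a formula for the transverse intersections of any $\mC^1$ Gaussian field with any $\mC^1$ submanifold (Corollary \ref{cor:degenerate}). Finally, It\^o \cite{It} and Ylvisaker \cite{Yl} proved Rice's formula for every continuous stationary Gaussian process, both sides being finite exactly when the second spectral moment is. The corresponding statement for scalar fields and the integral geometric measure is in \cite{AAGL}. Theorem \ref{thm:ito} extends it to vector valued fields with independent components, and to the Hausdorff measure.

\begin{remark}[A comment on the proofs]
As in \cite{St}, we regard the expectation as a measure and differentiate it. We never pass through nearby levels. Instead we localize in the space of maps, until the mass of a small cylinder becomes comparable to a small ball probability. The use of thin ellipsoids to exclude degenerate zeros is adapted from \cite{AAL}. The integration by parts behind Theorem \ref{thm:second} is in the spirit of \cite{AP}, and uniform integrability was used to prove non-Gaussian scalar formulas in \cite{AADLM}. In the Gaussian case we split off finitely many Gaussian variables, a known device (see \cite{Ts,GS}), and apply the coarea formula of \cite{MSZ}. Lemma \ref{lem:grid} is a variant of the Federer-Fleming deformation onto a grid.
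\end{remark}

\subsection{Structure of the paper}
The results are stated in Sections \ref{sec:intro}--\ref{sec:gauss}. Section \ref{sec:ex} contains the examples showing that they are sharp. The proofs occupy Sections \ref{sec:lemma}--\ref{sec:gaussproof}; the central one is in Section \ref{sec:local}. The results from measure theory that we quote are listed in the Appendix.

\section{Introduction}\label{sec:intro}
\subsection{Notations}
\begin{itemize}
\item $M$ and $N$ are smooth Riemannian manifolds and $m=\dim M$. The space $\mF=\mC^1(M,N)$ has the weak Whitney topology, which is Polish. A \emph{random $\mC^1$ map} is a random element $X$ of $\mF$, defined on a complete probability space. Its law is $[X]$.
\item $\mH^d$ is the Hausdorff measure, so that $\mH^0=\#$. We write $|D|$ for the Lebesgue measure of a set and $\omega_d$ for the volume of the unit ball of $\R^d$, with $\omega_0=1$.
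\item For a linear map $L$ between Euclidean spaces, $|L|$ is the operator norm and $J_s(L)$ is the square root of the sum of the squares of its $s\times s$ minors, with $J_0=1$. If $\rk L=s$, this is the product of the nonzero singular values. $\Pi_V$ is the orthogonal projection onto $V$.
\item Finite measures converge \emph{narrowly} if the integrals of bounded continuous functions converge. Radon measures converge \emph{vaguely} if those of compactly supported continuous functions do.
\item $\E\{\xi;B\}$ stands for $\E\{\xi 1_B\}$.
\end{itemize}

\subsection{The intersection set and its Jacobian}
Fix integers $s,d\ge0$ and put $\ell=s+d$. One should think of $s$ as the dimension of the law of $X(p)$, and of $d$ as the dimension of the intersection.

A Borel set $W\subset M\times N$ is \emph{$\ell$-rectifiable} if it is a disjoint union of Borel sets $W_0,W_1,W_2,\dots$, where $\mH^\ell(W_0)=0$ and each $W_i$ with $i\geq1$ lies in an embedded $\mC^1$ submanifold $\Sigma_i$ of dimension $\ell$. We fix such a decomposition, with $W_0=\emptyset$ if $W$ is a submanifold of dimension $\ell$, and we set $T_wW=T_w\Sigma_i$ for $w\in W_i$. We study the set
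\[
Z(f)=\{p\in M\colon (p,f(p))\in W\}.
\]
If $W=M\times W'$, then $Z(f)=f^{-1}(W')$. Integrals of Borel functions over $Z(X)$ are random variables, by \ref{A:meas}.

Let $P$ and $L$ be linear maps defined on a Euclidean space of dimension $\ell$. Write the matrix of $(P,L)$ in orthonormal bases, and let $\mJ(P,L)$ be the square root of the sum of the squares of the $\ell\times\ell$ minors formed with $d$ rows of $P$ and $s$ rows of $L$. This is the norm of the component of $\wedge^\ell(P,L)$ of bidegree $(d,s)$, so it is independent of the bases. It vanishes if $\rk L<s$. Using a basis adapted to $\ker L$, one sees that
\begin{equation}\label{eq:factor}
\mJ(P,L)=J_d(P|_{\ker L})\,J_s(L)\qquad\text{if }\rk L=s.
\end{equation}

\begin{defi}
Let $w=(p,q)\in W\setminus W_0$ and let $A\colon T_pM\to T_qN$ be linear. Define $L_A\colon T_wW\to T_qN$ by $L_A(u,v)=Au-v$, and put
\[
J_W(w,A)=\mJ(\pr_M|_{T_wW},L_A).
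\]
A point $p\in Z(f)$ is \emph{regular} if $(p,f(p))\notin W_0$ and $\rk L_{d_pf}=s$.
\end{defi}

If $s=\dim N$, regular means that the graph of $f$ is transverse to $W$. If moreover $W=M\times W'$, where $W'$ has codimension $k=m-d$, then $J_W(w,A)=J_k(\Pi_{(T_qW')^\perp}A)$.

\section{The conditional kernel and the main result}\label{sec:main}
Let $(\nu^\e)_{\e>0}$ be finite Borel measures on a metric space. We define their \emph{lower limit} $\nu$ by
\begin{equation}\label{eq:lower}
\nu(B)=\inf\Big\{\sum_{j=1}^\infty\liminf_{\e\to0}\nu^\e(U_j)\colon B\subset\bigcup_jU_j,\ U_j\text{ open}\Big\}.
\end{equation}

\begin{lemma}\label{lem:lower}
The lower limit has the following properties.
\begin{enumerate}[(a)]
\item It is the largest Borel measure such that $\nu(U)\le\liminf\nu^\e(U)$ for every open set $U$.
\item $\int h\,d\nu\le\liminf\int h\,d\nu^\e$ for every lower semicontinuous $h\ge0$.
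\item If $g\ge0$ is continuous and $g\nu^\e$ converges narrowly to a finite measure of the form $g\nu'$, then $g\nu=g\nu'$. In particular, $\nu$ is the narrow limit of $\nu^\e$ when that exists.
\end{enumerate}
\end{lemma}

\begin{defi}\label{def:kernel}
Let $X$ be a random $\mC^1$ map and $w=(p,q)\in M\times N$. For Borel sets $B\subset\mF$, put
\[
\kappa^\e_w(B)=\frac{\P\{X\in B,\ \dist(X(p),q)\le\e\}}{\omega_s\e^s}.
\]
The \emph{conditional kernel} $\kappa_w$ is the lower limit of the measures $\kappa_w^\e$. The \emph{lower and upper densities} are
\[
\theta_*(w)=\liminf_{\e\to0}\kappa^\e_w(\mF),\qquad\theta^*(w)=\limsup_{\e\to0}\kappa^\e_w(\mF).
\]
\end{defi}

The measure $\kappa_w$ is defined for every $X$ and every $w$, with no choice of versions. It is carried by $\{f\colon f(p)=q\}$ and its mass is at most $\theta_*(w)$.

\begin{thm}[Kac-Rice formula for arbitrary $\mC^1$ maps]\label{thm:main}
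Let $X\colon M\to N$ be a random $\mC^1$ map and let $W\subset M\times N$ be $(s+d)$-rectifiable.
\begin{enumerate}[(i)]
\item Assume that $\theta_*<\infty$ on $W$ and that $\theta^*<\infty$ on $W_0$. Then, almost surely, $\mH^d$-almost every point of $Z(X)$ is regular, and for every Borel function $\alpha\colon\mF\times M\to[0,+\infty]$,
\begin{equation}\label{eq:main}
\E\int_{Z(X)}\alpha(X,p)\,d\mH^d(p)=\int_W\int_{\mF}\alpha(f,p)\,J_W(w,d_pf)\,d\kappa_w(f)\,d\mH^{s+d}(w),
\end{equation}
where $w=(p,q)$.
\item With no assumption, there is a Borel set $W_\infty\subset W\cap\{\theta_*=\infty\}$ with $\mH^{s+d}(W_\infty)=0$ such that \eqref{eq:main} holds for every $\alpha$, provided that $Z(X)$ is replaced by the set of its regular points $p$ with $(p,X(p))\notin W_\infty$.
\end{enumerate}
\end{thm}

The $\mH^{s+d}$-measurability of the inner integral is part of the conclusion. By (ii), the right hand side of \eqref{eq:main} is always the absolutely continuous part of the expected measure of the regular intersections, seen as a measure on $W$. The singular part lives where the density is infinite.

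\begin{cor}\label{cor:classical}
Assume that each $X(p)$ has a density $\rho_{X(p)}$ on an embedded $\mC^1$ submanifold $S_p\subset N$ of dimension $s$. Let $W\subset\{(p,q)\colon q\in S_p\}$ be $(s+d)$-rectifiable. Assume that $\rho_{X(p)}$ is bounded near $q$ for each $(p,q)\in W$, and that
\[
S_p\ni q'\mapsto\rho_{X(p)}(q')\,[X|X(p)=q']
\]
is narrowly continuous at $q$ for almost every $(p,q)\in W$. Then the left hand side of \eqref{eq:main} equals
\[
\int_W\E\left\{\alpha(X,p)J_W(w,d_pX)\,\big|\,X(p)=q\right\}\rho_{X(p)}(q)\,d\mH^{s+d}(w).
\]
\end{cor}

\begin{remark}[Special cases]\label{rem:special}
The hypotheses of the corollary concern one point $p$ at a time. Taking $S_p=N=\R^k$ and $W=M\times\{u\}$, we get the formula of \cite{AAL} without the uniform bound on the density. In \cite{St,MS} continuity is assumed for the conditional law weighted by the Jacobian, a situation covered by Lemma \ref{lem:lower}(c). We check in Subsection \ref{sub:krok} that \eqref{eq:main} reduces to the formula of \cite{St} for a KROK couple.
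\end{remark}

\section{The formula in terms of the first jet}\label{sec:jet}
The kernel $\kappa_w$ ignores any part of $\kappa_w^\e$ that escapes to infinity in $\mF$, while the law of the first jet may still see that part. Here we determine when this happens. We work with the zero set $Z$ of a random $\mC^1$ map $X\colon O\to\R^k$, where $O\subset\R^m$ is open, $1\le k\le m$, $s=k$ and $d=m-k$. For a submanifold $W$ of $M\times\R^k$, one applies the results to $X(p)-q$, read in a chart of $W$.

Let $\mR$ be the open set of surjective $k\times m$ matrices, and define measures on $\mR$ by
\[
\lambda_p^\e(V)=\frac{\P\{d_pX\in V,\ |X(p)|\le\e\}}{\omega_k\e^k}.
\]
We write $\kappa_p$ and $\theta_*(p)$ for $\kappa_{(p,0)}$ and $\theta_*(p,0)$. The following hypothesis gives a meaning to the right hand side of \eqref{eq:KR}.
\begin{enumerate}
\item[(H)] $\theta_*(p)<\infty$ for every $p$, and $\lambda^\e_p$ converges vaguely on $\mR$ to a Radon measure $\lambda_p$ for almost every $p$.
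\end{enumerate}
It holds if $q\mapsto\rho_{X(p)}(q)[d_pX|X(p)=q]$ is narrowly continuous at $0$ for each $p$. In that case $\lambda_p$ is the restriction to $\mR$ of its value at $0$. Let
\[
\osc(p,\delta)=\sup_{|u|\le\delta}|d_{p+u}X-d_pX|.
\]

\begin{thm}\label{thm:jet}
Assume {\rm(H)}. For every Borel function $a\colon O\times\mR\to[0,+\infty]$,
\begin{equation}\label{eq:jet}
\E\int_Za(p,d_pX)\,d\mH^d(p)\le\int_O\int_{\mR}a(p,A)J_k(A)\,d\lambda_p(A)\,dp.
\end{equation}
Equality holds for every $a$ if and only if, for almost every $p$, every compact $\mK\subset\mR$ and every $\eta>0$,
\begin{equation}\label{eq:equi}
\lim_{\delta\to0}\limsup_{\e\to0}\ \e^{-k}\,\P\{|X(p)|\le\e,\ d_pX\in\mK,\ \osc(p,\delta)>\eta\}=0.
\end{equation}
If $p\mapsto\lambda_p(\mK)$ is locally integrable for every compact $\mK$, it suffices that the probability in \eqref{eq:equi}, taken with $\delta=R\e$, is $o(\e^k)$ for every $R>0$.
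\end{thm}

The last condition is implied by the hypothesis on the modulus of continuity of $dX$ in \cite[Theorem 11.2.1]{AT}. The next criterion involves only one-point laws.

\begin{thm}\label{thm:second}
Let $1\le k\le m$.
\begin{enumerate}[(i)]
\item Assume {\rm(H)}, that $X$ is $\mC^2$, and that
\begin{equation}\label{eq:riesz}
p\mapsto\E\left\{(1+|d^2_pX|)\,|X(p)|^{1-k};\ |X(p)|\le1\right\}
\end{equation}
is locally integrable. Then \eqref{eq:jet} is an equality. This applies in particular if the bound
\begin{equation}\label{eq:beta}
\E\left\{1+|d^2_pX|^\beta;\ |X(p)|\le\e\right\}\le C(p)\,\e^k,\qquad0<\e\le1,
\end{equation}
holds with $\beta=1$ and a locally integrable function $C$.
\item There is a stationary $\mC^\infty$ random map $X\colon\R^m\to\R^k$ with no zeros that satisfies \eqref{eq:beta}, with a constant $C=C_\beta$, for every $\beta\in(0,1)$. At each point its first jet has the same law as that of a smooth non-degenerate stationary Gaussian field, and the integrand in \eqref{eq:KR} at $u=0$ equals $\pi^{-k}$.
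\end{enumerate}
\end{thm}

\section{The Gaussian case}\label{sec:gauss}
\subsection{Degenerate and non-smooth fields}
Let $X\colon M\to\R^n$ be a Gaussian field with continuous paths, not necessarily centered. The support of $[X(p)]$ is an affine subspace $S_p$. Let $\rho_{X(p)}$ be the density of $X(p)$ on it, equal to $1$ if $S_p$ is a point, and put
\[
\mS_s=\{(p,q)\colon\dim S_p=s,\ q\in S_p\},\qquad Y(p,q)=X(p)-q.
\]
Conditional expectations are those given by Gaussian regression. Since we allow degenerate values, this setting contains the Gaussian sections of any vector bundle, embedded in a trivial one.

\begin{thm}\label{thm:gauss}
Assume that $p\mapsto X(p)\in L^2(\P;\R^n)$ is locally Lipschitz. Let $W\subset M\times\R^n$ be a Borel set such that $W^s=W\cap\mS_s$ is $(s+d)$-rectifiable for $s=0,\dots,n$. Then, for every Borel function $\alpha\colon\mC^0(M,\R^n)\times M\to[0,+\infty]$,
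\begin{multline}\label{eq:gauss}
\E\int_{Z(X)}\alpha(X,p)\,d\mH^d(p)\\
=\sum_{s=0}^n\int_{W^s}\E\left\{\alpha(X,p)\,\mJ(\pr_M,d_wY)\,\big|\,X(p)=q\right\}\rho_{X(p)}(q)\,d\mH^{s+d}(w).
\end{multline}
Here $\pr_M$ is restricted to $T_wW^s$, and $d_wY$ is the mean square derivative of $Y$ along $T_wW^s$, which exists almost everywhere.
\end{thm}

In particular, \eqref{eq:KR} holds at every level for every non-degenerate Gaussian field that is locally Lipschitz in mean square. If $X$ is $\mC^1$, then $\mJ(\pr_M,d_wY)=J_{W^s}(w,d_pX)$, and the transverse intersections always take place on a part of $W$ that satisfies the rectifiability assumption.

\begin{cor}\label{cor:degenerate}
Let $X$ be any $\mC^1$ Gaussian field and let $W\subset M\times\R^n$ be any $\mC^1$ submanifold of dimension $n+d$. Let $\widetilde W^s$ be the set of points of $W^s$ near which $W^s$ is contained in a $\mC^1$ submanifold of dimension $s+d$. If $\alpha(f,p)$ vanishes unless the graph of $f$ is transverse to $W$ at $(p,f(p))$, then \eqref{eq:gauss} holds with $\widetilde W^s$ in place of $W^s$.
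\end{cor}

For instance, if $X(t)=\xi t$ with $\xi$ standard Gaussian, the zero at the origin is counted by the term $s=0$.

\subsection{Stationary fields}
For stationary fields, the Lipschitz condition means that the second spectral moments are finite. The next theorem also covers the opposite case.

\begin{thm}\label{thm:ito}
Let $1\le k\le m$ and let $X=(X_1,\dots,X_k)$, where the $X_i\colon\R^m\to\R$ are independent centered stationary Gaussian fields with continuous paths. Assume that none of their spectral measures $\mu_i$ is carried by a linear hyperplane. Let $u\in\R^k$ and let $D\subset\R^m$ be open, bounded and nonempty. If all the $\mu_i$ have finite second moment, then
\[
\E\,\mH^{m-k}(X^{-1}(u)\cap D)=|D|\,\rho_{X(0)}(u)\,\E J_k(d_0X)<\infty,
\]
where $d_0X$ is the mean square derivative. Otherwise, the left hand side is infinite.
\end{thm}

The assumption on hyperplanes cannot be removed (Example \ref{ex:hyperplane}). Theorem \ref{thm:gauss} covers dependent components with finite second moments, but we do not prove a converse for them.

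\section{Examples}\label{sec:ex}
Below, $\gamma_i(t)=a_i\cos t+b_i\sin t$, where all the $a_i,b_i$ are independent standard Gaussian variables.

\subsection{The remaining hypotheses are needed}
\begin{example}
Let $X(p)=p$ on $\R^m$, with $W=\R^m\times\{0\}$ and $s=m$. The density is infinite at one point of $W$ and zero at all the others. The two sides of \eqref{eq:main}, with $\alpha=1$, are $1$ and $0$.
\end{example}

\begin{example}
Let $X\colon\R^2\to\R^2$ be given by $X(p)=(|p-\xi|,0)$, where $\xi$ is a standard Gaussian vector. Then $\P\{|X(p)|\le\e\}\le\e^2/2$ and $X$ has exactly one zero, but $\det d_pX=0$ wherever it is defined. So ``$\mC^1$'' cannot be replaced by ``Lipschitz'' in Theorem \ref{thm:main}(i), nor in the inequality \eqref{eq:jet}.
\end{example}

\begin{example}\label{ex:hyperplane}
Let $R$ be an independent stationary Ornstein-Uhlenbeck process and $X(p)=(\gamma_1(p_1)+R(p_2),\gamma_2(p_2))$. The second spectral moment of $X_1$ is infinite, but almost surely $X$ has at most four zeros in $[0,2\pi)^2$.
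\end{example}

\subsection{A process with Gaussian first jet and no zeros}
\begin{proof}[Proof of Theorem \ref{thm:second}(ii)]
Let $S$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $0<S<1$ in between. For $j\in\Z$ put
\[
w_j=2^{-j^2-1},\qquad S_j(x)=S\big((x-2^j)/w_j\big).
\]
The functions $S_j-S_{j+1}$ and their reflections form a partition of unity $\Psi$ of $\R\setminus\{0\}$. Each $\psi\in\Psi$ is positive exactly on a bounded open interval $I_\psi$ that does not contain $0$.

Let $\varphi$ be the standard Gaussian density and $V_\psi=-\log(\psi\varphi)$. The energy $V_\psi(x)+v^2/2$ is proper on $I_\psi\times\R$. Hence the flow of $h''=-V_\psi'(h)$ is complete, and by Liouville's theorem it preserves the measure $\psi(x)\varphi(x)\varphi(v)\,dx\,dv$. Choose $(\psi,h(0),h'(0))$ with the probability density $\psi(x)\varphi(x)\varphi(v)$ on $\Psi\times\R^2$, and let $h$ be the corresponding solution. Then $h$ is smooth and stationary. It never vanishes, because it stays in $I_\psi$. Summing over $\psi$ shows that $(h(t),h'(t))$ is a standard Gaussian vector.

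We have $h''=(\psi'/\psi)(h)-h$ and $\int|S_j'|^\beta\le Cw_j^{1-\beta}$. Thus, for $0<\beta<1$ and $\e\le1$,
\begin{align*}
\E\{|h''(t)|^\beta;\,|h(t)|\le\e\}&\le2\e+\sum_{\psi\in\Psi}\int_{-\e}^{\e}|\psi'|^\beta\psi^{1-\beta}\,dx\\
&\le2\e+C\sum_{2^j\le\e}w_j^{1-\beta}\le C_\beta\,\e.
\end{align*}
Take $h$ independent of the $\gamma_i$ and let $X(p)=(h(p_1),\gamma_2(p_2),\dots,\gamma_k(p_k))$. This map is stationary, has no zeros, and satisfies \eqref{eq:beta} because $\gamma_i''=-\gamma_i$. At each point, its first jet has the same law as that of the Gaussian field $(\gamma_1(p_1),\dots,\gamma_k(p_k))$. The integrand in \eqref{eq:KR} at $u=0$ is $(2/\pi)^{k/2}(2\pi)^{-k/2}=\pi^{-k}$.
\end{proof}

\section{Proof of Lemma \ref{lem:lower}}\label{sec:lemma}
Write $\tau(U)=\liminf\nu^\e(U)$. Formula \eqref{eq:lower} defines an outer measure. Let $B_1,B_2$ be at positive distance, with disjoint open neighborhoods $O_1,O_2$. Then $\tau(U)\ge\tau(U\cap O_1)+\tau(U\cap O_2)$ for every open $U$, whence $\nu(B_1\cup B_2)\ge\nu(B_1)+\nu(B_2)$. By Carath\'eodory's criterion, $\nu$ is a Borel measure. Clearly $\nu\le\tau$ on open sets, and any measure with this property is at most $\nu$, by countable subadditivity. This proves (a).

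Point (b) follows from (a), from the identity $\int h\,d\nu=\int_0^\infty\nu\{h>t\}\,dt$ and from Fatou's lemma.

For (c), let $U$ be open. The function equal to $1/g$ on $U\cap\{g>0\}$ and to $0$ elsewhere is lower semicontinuous. Integrating it against $g\nu^\e$ gives $\nu'(U\cap\{g>0\})\le\tau(U)$. By (a), $g\nu'\le g\nu$. By (b), the total mass of $g\nu$ is at most that of $g\nu'$, which is finite. Hence the two measures are equal. \qed

\section{Local formula}\label{sec:local}
In this section $\mF$ is any Polish space, $f$ is a random element of $\mF$, the set $O\subset\R^\ell$ is open, and $f\mapsto Y_f\in\mC^1(O,\R^n)$ is continuous. We define $\kappa^\e_x$, $\kappa_x$ and $\theta_*(x)$ as in Definition \ref{def:kernel}, using the events $\{|Y_f(x)|\le\e\}$. The functions $x\mapsto\liminf\kappa_x^\e(U)$ are Borel, since $\e$ may be restricted to the rationals. Let $Z^r(f)$ be the set of zeros of $Y_f$ at which $dY_f$ has rank $r$.

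\begin{prop}\label{prop:local}
In this setting, the following hold.
\begin{enumerate}[(i)]
\item There is a Borel set $O_\infty\subset\{\theta_*=\infty\}$ with $|O_\infty|=0$ such that, for every Borel function $\alpha\ge0$ on $\mF\times O$,
\[
\E\int_{Z^s(f)\setminus O_\infty}\alpha(f,x)\,d\mH^d(x)=\int_O\int_\mF\alpha(f,x)J_s(d_xY_f)\,d\kappa_x(f)\,dx.
\]
Moreover, $\kappa_x\{f\colon\rk d_xY_f>s\}=0$ for almost every $x$.
\item Almost surely, $\mH^d(Z^r(f)\cap\{\theta_*<\infty\})=0$ for all $r\ne s$.
\end{enumerate}
\end{prop}

If $r>s$, the set $Z^r(f)$ is locally contained in a $\mC^1$ submanifold of dimension $\ell-r<d$, so it is $\mH^d$-null for every $f$. If $s=0$, then $\kappa_x$ is the restriction of $[f]$ to $\{Y_f(x)=0\}$, and the proposition follows from Tonelli's theorem. From now on $s\ge1$.

\subsection{A deterministic lemma}
Let $A\colon\R^\ell\to\R^n$ have rank $s$, let $\Pi=\Pi_{\im A}$, and consider the cylinder
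\[
Q=\{u\in\R^\ell\colon|\Pi_{\ker A}u|\le1,\ |Au|\le1\},\qquad|Q|=\frac{\omega_d\omega_s}{J_s(A)}.
\]

\begin{lemma}\label{lem:cyl}
For every $c>1$ there is $\eta>0$ with the following properties. Let $g$ be a $\mC^1$ map such that $|dg-A|\le\eta$ on a convex set $C$.
\begin{enumerate}[(a)]
\item $\mH^d(E)\le c\,\mH^d(\Pi_{\ker A}E)$ for every $E\subset C\cap\{\Pi g=0\}$.
\item If $x+\e Q\subset C$ contains a zero of $g$, then $|g(x)|\le c\e$.
\item If $x+c\e Q\subset C$ and $|g(x)|\le\e$, then $\mH^d(\{\Pi g=0\}\cap(x+c\e Q))\ge\omega_d\e^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r_Q=\max_Q|u|$. Take $\eta$ so small that $1+c\eta r_Q\le c$ and $(1-\eta^2r_Q^2)^{-d/2}\le c$.

(a) If $z,z'\in E$, then $|A(z-z')|\le\eta|z-z'|$. So the component of $z-z'$ orthogonal to $\ker A$ has length at most $\eta r_Q|z-z'|$. Hence $\Pi_{\ker A}$ is injective on $E$, and its inverse has Lipschitz constant at most $(1-\eta^2r_Q^2)^{-1/2}$.

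(b) We have $|g(x)|\le\e+\eta r_Q\e\le c\e$.

(c) Fix $t\in\ker A$ with $|t|\le\e$. For $v\in\im A$ with $|v|\le c\e$, let $u(v)\in c\e Q$ be defined by $\Pi_{\ker A}u(v)=t$ and $Au(v)=v$. Then
\[
|v-\Pi g(x+u(v))|\le|g(x)|+\eta|u(v)|\le\e+c\eta r_Q\e\le c\e.
\]
By Brouwer's theorem, $v\mapsto v-\Pi g(x+u(v))$ has a fixed point, at which $\Pi g(x+u(v))=0$. So the projection of $\{\Pi g=0\}\cap(x+c\e Q)$ onto $\ker A$ contains a ball of radius $\e$.
\end{proof}

\subsection{Regular zeros: Proof of Proposition \ref{prop:local}(i)}
Let $\Gamma$ be the measure on $\mF\times O$ defined by $\int\alpha\,d\Gamma=\E\int_{Z^s(f)}\alpha\,d\mH^d$. It is carried by $\mathcal G=\{(f,x)\colon\rk d_xY_f=s\}$.

\emph{Step 1: comparison on a box.} Fix $c>1$ and $(f_0,x_0)\in\mathcal G$. Put $A=d_{x_0}Y_{f_0}$ and $J=J_s(A)$, and let $\eta$ be as in Lemma \ref{lem:cyl}. Choose an open set $U\ni f_0$ and an open ball $B\ni x_0$ such that
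\[
|d_xY_f-A|\le\eta,\qquad c^{-1}J\le J_s(d_xY_f)\le cJ\qquad\text{on }U\times B.
\]
We call $U\times B$ a \emph{$c$-box}. For a Borel set $V\subset U$ and $\delta\ge0$, define a measure on $B$ by
\[
\mu_V^\delta(D)=\E\left\{\mH^d\{x\in D\colon\Pi Y_f(x)=0,\ |Y_f(x)|\le\delta\};\ f\in V\right\}.
\]
It is finite by Lemma \ref{lem:cyl}(a). Let $h^\delta_V$ be the density of its absolutely continuous part. As $\delta\downarrow0$ we have $\mu^\delta_V(B)\downarrow\mu^0_V(B)$, so $h^{1/j}_V\downarrow h^0_V$ almost everywhere. The rank is at least $s$ on the box, and the zeros of larger rank are $\mH^d$-null. Hence $\mu_V^0(D)=\Gamma(V\times D)$.

Let $x\in B$ and $\delta>0$. For small $\e$, Lemma \ref{lem:cyl} gives
\begin{align}
\mu^0_V(x+\e Q)&\le c\,\omega_d\e^d\ \P\{f\in V,\ |Y_f(x)|\le c\e\},\label{eq:up}\\
\mu^\delta_V(x+c\e Q)&\ge\omega_d\e^d\ \P\{f\in V,\ |Y_f(x)|\le\e\}.\label{eq:down}
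\end{align}
For \eqref{eq:down} we used that the maps $Y_f$, $f\in U$, are uniformly Lipschitz on $B$, so that $|Y_f(x)|\le\e$ implies $|Y_f|\le\delta$ on $x+c\e Q$. Divide by the volumes of the cylinders, apply \ref{A:diff}, and let $\delta=1/j\to0$. We obtain, for almost every $x\in B$,
\begin{equation}\label{eq:sandwich}
c^{-\ell}J\,\limsup_{\e\to0}\kappa^\e_x(V)\le h^0_V(x)\le c^{s+1}J\,\liminf_{\e\to0}\kappa_x^\e(V).
\end{equation}
In particular, the set $B_\infty=\{x\in B\colon\liminf\kappa^\e_x(U)=\infty\}$ is Lebesgue null. It is contained in $\{\theta_*=\infty\}$. By \eqref{eq:up} and \ref{A:diff}, it carries the singular part of $\mu^0_U$, and hence that of every $\mu_V^0$.

\emph{Step 2: identification of the kernel.} For each $j\ge1$, cover $\mathcal G$ by countably many $(1+1/j)$-boxes. Let $O_\infty$ be the union of all the corresponding sets $B_\infty$, and let $\Gamma'$ be the restriction of $\Gamma$ to $\mF\times(O\setminus O_\infty)$. On each box, $\Gamma'$ is finite and has an absolutely continuous projection on $O$. By disintegration, $\Gamma'=\gamma_x(df)\,dx$, where $\gamma$ is a countable sum of finite Borel kernels and $\gamma_x$ is carried by $\mathcal G_x=\{f\colon(f,x)\in\mathcal G\}$.

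Consider one of the chosen $c$-boxes $U\times B$. Let $\mathcal V$ be a countable base of open subsets of $U$ that contains $U$ and is closed under finite unions. For almost every $x\in B$ and all $V\in\mathcal V$, we have $\gamma_x(V)=h_V^0(x)<\infty$ and \eqref{eq:sandwich} holds. Every open $V\subset U$ is an increasing union of members of $\mathcal V$. Therefore, for these $x$ and every open $V\subset U$,
\[
\gamma_x(V)\le c^{s+1}J\,\liminf_{\e\to0}\kappa^\e_x(V),\qquad J\kappa_x(V)\le c^\ell\gamma_x(V).
\]
By the maximality in Lemma \ref{lem:lower}(a), the first inequality gives $\gamma_x\le c^{s+1}J\kappa_x$ on $U$. The second extends to all Borel subsets of $U$, by outer regularity of the finite measure $\gamma_x|_U$. Thus
\[
c^{-\ell-2}\,\gamma_x\le J_s(d_xY_f)\,\kappa_x\le c^{\ell+2}\,\gamma_x
\]
as measures on $U$. Since for each $j$ the boxes cover $\mathcal G$, we conclude that $\gamma_x=J_s(d_xY_f)\kappa_x$ on $\mathcal G_x$, for almost every $x$.

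\emph{Step 3: the other ranks.} Where the rank is less than $s$, we have $J_s=0$. Around a pair $(f_0,x_0)$ of rank $r>s$, apply Step 1 with $(r,\ell-r)$ in place of $(s,d)$. By \eqref{eq:sandwich}, $\P\{f\in U,\ |Y_f(x)|\le\e\}=O(\e^r)$ for almost every $x\in B$, so $\kappa_x(U)=0$. Countably many such boxes cover the pairs of rank larger than $s$. Hence, for almost every $x$, the measure $\kappa_x$ does not charge them and $\gamma_x=J_s(d_xY_f)\kappa_x$ on all of $\mF$. \qed

\subsection{Degenerate zeros: Proof of Proposition \ref{prop:local}(ii)}
Fix a closed ball $K\subset O$, put $F=K\cap\{\theta_*<\infty\}$, and let $D(f)=F\cap\bigcup_{r<s}Z^r(f)$. Suppose that $\mH^d(D(f))>0$ with positive probability.

Let $\mathcal M$ be the compact metrizable space of measures $\sigma$ on $K$ such that $\sigma(B(x,t))\le t^d$ for all open balls. The set of pairs $(f,\sigma)\in\mF\times\mathcal M$ with $\sigma\ne0$ and $\sigma(K\setminus D(f))=0$ is Borel. By \ref{A:frostman}, its projection on $\mF$ has positive probability. By \ref{A:select} and inner regularity, there is a measurable choice $f\mapsto\sigma_f$ of such measures on a compact set $\mK\subset\mF$ of positive probability. For $f\in\mK$, the maps $dY_f$ are equicontinuous on $K$ and bounded by a constant $L\ge1$.

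The measure $\mu=\E\{\sigma_f;f\in\mK\}$ is finite, nonzero and carried by $F$. If $x\in K$ and $\sigma_f(B(x,t))>0$, then $|Y_f(x)|\le Lt$. Hence
\[
\mu(B(x,t))\le t^d\,\P\{|Y_f(x)|\le Lt\}.
\]
It follows that $\liminf_{t\to0}t^{-\ell}\mu(B(x,t))<\infty$ on $F$. By \ref{A:diff}, $\mu$ has a density $h$.

Fix $R\ge1$. Partition $\{A\colon|A|\le L,\ \rk A<s\}$ into finitely many nonempty Borel sets $P_i$ of diameter at most $1/R$, and pick $A_i\in P_i$. Write $\mu=\sum_i\mu_i$, where $\mu_i$ is obtained by restricting each $\sigma_f$ to $\{z\colon d_zY_f\in P_i\}$. Since $\dim\ker A_i\ge d+1$, the sets
\[
E_i=\{u\colon|u|<R,\ |A_iu|\le1\}
\]
satisfy $|E_i|\ge c_0R^{d+1}$, where $c_0>0$ depends only on $L$ and $\ell$.

Let $x\in K$ and $f\in\mK$, and suppose that $z\in D(f)\cap(x+\e E_i)$ and $d_zY_f\in P_i$. For $\e$ small, uniformly in $f$, we have $|dY_f-A_i|\le2/R$ on the segment $[z,x]$. Hence $|Y_f(x)|\le3\e$. Therefore
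\[
\sum_i\mu_i(x+\e E_i)\le(R\e)^d\,\P\{|Y_f(x)|\le3\e\}.
\]
Dividing by $\e^\ell$ and using \ref{A:diff}, we get $c_0R\,h(x)\le3^s\omega_s\theta_*(x)$ for almost every $x\in K$. As $R$ is arbitrary, $h=0$ almost everywhere on $F$. So $\mu=0$, a contradiction. \qed

\section{Proof of the main Theorem}\label{sec:mainproof}
\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:classical}}
By Nash's theorem \cite{Na}, we may regard $N$ as an embedded Riemannian submanifold of some $\R^n$. Replacing $\dist$ by the Euclidean distance changes neither $\kappa_w$ nor the densities, since the ratio of the two distances from $q$ tends to $1$ at $q$.

Split $W\setminus W_0$ into countably many disjoint Borel pieces $g(B)$, each contained in some $W_i$, where $g\colon O\to\Sigma_i$ is a $\mC^1$ parametrization and $B\subset O$. Write $g(x)=(p(x),q(x))$ and put
\[
Y_f(x)=f(p(x))-q(x).
\]
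Then $\kappa_x=\kappa_{g(x)}$, and the lower densities correspond in the same way. The map $p$ is injective on $\{Y_f=0\}$, and it sends $Z^s(f)\cap B$ onto the set of regular points of $Z(f)$ that come from $g(B)$.

Locally, $Z^s(f)$ lies in a $\mC^1$ submanifold of dimension $d$, cut out by $s$ components of $Y_f$, whose tangent space at $x\in Z^s(f)$ is $\ker d_xY_f$. By the area formula, passing from $Z^s(f)$ to its image under $p$ introduces the factor $J_d(d_xp|_{\ker d_xY_f})$. By \eqref{eq:factor}, for $x\in Z^s(f)\cap B$,
\[
J_d(d_xp|_{\ker d_xY_f})\,J_s(d_xY_f)=\mJ(d_xp,d_xY_f)=J_W(g(x),d_{p(x)}f)\,J_\ell(d_xg).
\]
Apply Proposition \ref{prop:local}(i) to the weight $1_B(x)\,\alpha(f,p(x))\,J_d(d_xp|_{\ker d_xY_f})$, set equal to zero where the rank is not $s$. Those other ranks do not contribute to the right hand side of \eqref{eq:main}: the smaller ones have $J_W=0$, and the larger ones are $\kappa_x$-null for almost every $x$. Summing over the pieces proves (ii), with $W_\infty$ the union of the sets $g(B\cap O_\infty)$.

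Under the hypotheses of (i), $W_\infty$ is empty. Since $p$ is locally Lipschitz, Proposition \ref{prop:local}(ii) shows that the non-regular points coming from $W\setminus W_0$ are almost surely $\mH^d$-null. It remains to treat $W_0$, which is empty if $\ell=0$.

As $\theta^*<\infty$ on $W_0$, this set is a countable union of relatively compact Borel sets $E$, on each of which $\P\{\dist(X(p),q)\le\e\}\le C_E\,\e^s$ for all $\e>0$. Fix such an $E$ and a compact set $\mK\subset\mF$. Given a small $\delta>0$, cover $E$ by nonempty subsets $E_j$ of diameter at most $t_j>0$, with $\sum t_j^\ell<\delta$, and pick $(p_j,q_j)\in E_j$. If the graph of $f\in\mK$ meets $E_j$, then $\dist(f(p_j),q_j)\le Lt_j$, where $L$ depends only on $\mK$ and $E$. So, on the event $\{X\in\mK\}$, the $d$-dimensional Hausdorff content of $\{p\colon(p,X(p))\in E\}$ is at most
\[
\omega_d\sum_jt_j^d\,1_{\{\dist(X(p_j),q_j)\le Lt_j\}}.
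\]
The mean of this sum is at most $\omega_dC_EL^s\delta$. Hence the content, and with it the Hausdorff measure, vanishes almost surely on $\{X\in\mK\}$. Since $[X]$ is tight, (i) follows.

Under the hypotheses of Corollary \ref{cor:classical},
\begin{equation}\label{eq:average}
\kappa^\e_w=\frac1{\omega_s\e^s}\int_{S_p\cap\overline B(q,\e)}\rho_{X(p)}(q')\,[X|X(p)=q']\,d\mH^s(q'),
\end{equation}
and $\mH^s(S_p\cap\overline B(q,\e))\sim\omega_s\e^s$. Hence $\theta^*<\infty$ on $W$, and Lemma \ref{lem:lower}(c) gives $\kappa_w=\rho_{X(p)}(q)[X|X(p)=q]$ almost everywhere. \qed

\subsection{The case of a KROK couple}\label{sub:krok}
Let $(X,W')$ be a KROK couple in the sense of \cite{St}, where $W'\subset N$ has codimension $m$. Take $d=0$, $s=\dim S_p$ and $W=\{(p,q)\colon q\in S_p\cap W'\}$, which is a manifold of dimension $s$. Almost surely $X$ belongs to the closed set $\mF_0$ of maps such that $f(p)\in S_p$ for all $p$. So $Z(X)=X^{-1}(W')$, and $\kappa_w$ is carried by $\mF_0$. By \eqref{eq:average}, the continuity hypotheses of \cite{St} and Lemma \ref{lem:lower}(c), we have $\theta^*<\infty$ on $W$ and
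\[
J_m(d_pf)\,\kappa_w=J_m(d_pf)\,\rho_{X(p)}(q)\,[X|X(p)=q].
\]

Let $f\in\mF_0$, with $f(p)=q\in W'$, and let $A=d_pf$. Take orthonormal bases $(y_i)$ of $T_q(S_p\cap W')$ and $(e_j)$ of $T_pM$. Then $T_wW$ has a basis $(0,y_i),(e_j,v_j)$, with $v_j\in T_qW'$, on which the density $d(S_p\cap W')\,dM$ equals $1$. The map $L_A$ sends this basis to the vectors $-y_i$ and $Ae_j-v_j$ of $T_qS_p$. The projection $\Pi_{(T_qW')^\perp}$ kills $y_i$ and $v_j$. On the orthogonal complement of the $y_i$ in $T_qS_p$, it multiplies volumes by the angle $\sigma_q(S_p,W')$ of \cite{St}. Therefore
\[
J_W(w,A)\,d\mH^s=\frac{J_m(\Pi_{(T_qW')^\perp}A)}{\sigma_q(S_p,W')}\,d(S_p\cap W')\,dM.
\]
This vanishes when $J_m(A)=0$, and for transverse $f$ the numerator is the quantity $J_pf\,\sigma_q(f,W')$ of \cite{St}. Thus \eqref{eq:main} becomes the main formula of that paper.

\section{The first jet: Proofs}\label{sec:jetproof}
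\subsection{Proof of Theorem \ref{thm:jet}}
Let $\nu_p$ be the restriction to $\mR$ of the image of $\kappa_p$ under $f\mapsto d_pf$. By Theorem \ref{thm:main}, \eqref{eq:jet} is an equality if $\lambda_p$ is replaced by $\nu_p$. By Lemma \ref{lem:lower}(b), $\nu_p\le\lambda_p$ for almost every $p$. This proves \eqref{eq:jet}.

Equality for every $a$ is equivalent to $\nu_p=\lambda_p$ for almost every $p$. To see this, take $a=1_D(p)\chi(A)/J_k(A)$, where $\chi\geq 0$ runs through a countable family in $\mC_c(\mR)$ that determines Radon measures, and $D$ is a bounded set on which $\int\chi\,d\lambda_p$ is bounded.

\emph{Necessity of \eqref{eq:equi}.} Let $\nu_p=\lambda_p$, and take $\chi\in\mC_c(\mR)$ with $\chi\ge1_\mK$. The set $U_\delta\subset\mF$ where $\osc(p,\delta)<\eta$ is open, and it increases to $\mF$ as $\delta\downarrow0$. By Lemma \ref{lem:lower}(b),
\[
\limsup_{\e\to0}\int_{\mF\setminus U_\delta}\chi(d_pf)\,d\kappa_p^\e\le\int\chi\,d\lambda_p-\int_{U_\delta}\chi(d_pf)\,d\kappa_p.
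\]
As $\delta\to0$, the right hand side tends to $\int\chi\,d\lambda_p-\int\chi\,d\nu_p=0$.

\emph{Sufficiency.} Fix $c>1$ and $A\in\mR$. Take $Q$ and $\eta$ as in Lemma \ref{lem:cyl}, with $\eta$ so small that $0<J_k\le cJ_k(A)$ on $\overline B(A,\eta)$. Let $V\subset B(A,\eta/2)$ be open, let $0<\eta'<\eta/8$, and let $V'$ be the closed $\eta'$-neighborhood of $V$. For $\delta>0$ define
\[
G=\{z\in Z\colon\overline B(z,\delta/2)\subset O,\ d_zX\in V',\ \osc(z,\delta/2)\le2\eta'\}
\]
and $\mu(D)=\E\,\mH^d(G\cap D)$. If $z\in G$, then $|dX-A|\le\eta$ on $B(z,\delta/2)$. By Lemma \ref{lem:cyl}(a), $\mu$ is finite on balls of radius $\delta/4$. By Theorem \ref{thm:main}, it has a density bounded by $cJ_k(A)\nu_p(V')$.

Let $\overline B(p,\delta)\subset O$ and let $\e$ be small. On the event
\[
\Omega_\e=\{|X(p)|\le\e,\ d_pX\in V,\ \osc(p,\delta)\le\eta'\},
\]
we have $|dX-A|\le\eta$ on $p+c\e Q$, and every zero in this cylinder belongs to $G$. Lemma \ref{lem:cyl}(c) gives $\omega_d\e^d\,\P(\Omega_\e)\le\mu(p+c\e Q)$. By \ref{A:diff}, for almost every such $p$,
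\[
\limsup_{\e\to0}\frac{\P(\Omega_\e)}{\omega_k\e^k}\le c^{m+1}\nu_p(V').
\]
Let $\delta\to0$ along a sequence and use \eqref{eq:equi} with $\mK=\overline V$. We get
\[
\lambda_p(V)\le\liminf_{\e\to0}\lambda^\e_p(V)\le c^{m+1}\nu_p(V').
\]
Letting $\eta'\to0$ gives $\lambda_p(V)\le c^{m+1}\nu_p(\overline V)$. For almost every $p$, this holds for all finite unions $V$ of rational balls in $B(A,\eta/2)$. Every open subset of $B(A,\eta/2)$ is an increasing union of such sets with closure inside it, so $\lambda_p\le c^{m+1}\nu_p$ on $B(A,\eta/2)$. Cover $\mR$ by countably many of these balls and let $c\to1$, to conclude that $\lambda_p\le\nu_p$.

For the last assertion, take $G=\{z\in Z\colon d_zX\in V'\}$. Now $\mu$ is locally finite by \eqref{eq:jet}, and the same argument applies with $\delta=c\,r_Q\,\e$ in the definition of $\Omega_\e$. \qed

\subsection{Proof of Theorem \ref{thm:second}(i)}
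Summing \eqref{eq:beta} over dyadic values of $\e$ shows that, for $\beta=1$, the function \eqref{eq:riesz} is at most a constant times $C(p)$. So we assume that \eqref{eq:riesz} is locally integrable.

For a set $I$ of $k$ columns, let $A_I$ be the corresponding square submatrix of $A$. Let $\chi\in\mC_c^\infty(O\times\mR)$ be nonnegative and supported in $\{\det A_I\ne0\}$, and put
\[
T_\e=\frac1{\omega_k\e^k}\int_O\chi(p,d_pX)\,J_k(d_pX)\,1_{\{|X(p)|\le\e\}}\,dp.
\]
The function $p\mapsto\chi(p,d_pX)$ has compact support in the open set where $X$ is a submersion. By the coarea formula and the implicit function theorem, $T_\e\to\int_Z\chi(p,d_pX)\,d\mH^d$ for every path.

We claim that $\sup_{\e<1}T_\e$ is integrable. Consider the Lipschitz vector field
\[
V_\e(y)=\frac{y}{k\omega_k}\left(\max(|y|,\e)^{-k}-1\right)_+,\qquad y\in\R^k.
\]
It satisfies
\[
\dv V_\e=\frac{1_{\{|y|\le\e\}}}{\omega_k\e^k}-\frac{1_{\{|y|\le1\}}}{\omega_k},\qquad|V_\e(y)|\le\frac{|y|^{1-k}}{k\omega_k}1_{\{|y|\le1\}}.
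\]
Write $\partial_IX=(dX)_I$, and let $\dv_I,\nabla_I$ act on the variables in $I$. By the Piola identity, almost everywhere on the set where $X$ is a submersion,
\[
(\dv V_\e)(X)\,\det\partial_IX=\dv_I\big(\adj(\partial_IX)\,V_\e(X)\big).
\]
The function $\psi(p,A)=\chi(p,A)J_k(A)/\det A_I$ is smooth and compactly supported. Integrating by parts,
\[
T_\e-T_1=-\int_O\big\langle\nabla_I[\psi(p,d_pX)],\ \adj(\partial_IX)\,V_\e(X)\big\rangle\,dp.
\]
The integrand vanishes unless $(p,d_pX)$ lies in the support of $\psi$, where $\adj(\partial_IX)$ is bounded. Moreover $T_1$ is bounded. Hence, for a constant $C$ and a compact set $K\subset O$ that depend only on $\chi$,
\[
T_\e\le C+C\int_K(1+|d^2_pX|)\,|X(p)|^{1-k}\,1_{\{|X(p)|\le1\}}\,dp.
\]
This proves the claim.

By Fatou's lemma, dominated convergence and Theorem \ref{thm:main},
\[
\int_O\int\chi J_k\,d\lambda_p\,dp\le\lim_{\e\to0}\E T_\e=\int_O\int\chi J_k\,d\nu_p\,dp<\infty.
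\]
We know that $\nu_p\le\lambda_p$, and countably many sets $\{\chi>0\}$ cover $O\times\mR$. Hence $\nu_p=\lambda_p$ for almost every $p$. \qed

\section{The Gaussian case: Proofs}\label{sec:gaussproof}
\subsection{Proof of Theorem \ref{thm:gauss} and Corollary \ref{cor:degenerate}}
\begin{lemma}\label{lem:sobolev}
Let $G$ be a continuous Gaussian field on an open subset of a Euclidean space, locally Lipschitz in mean square. Then $G$ is mean square differentiable almost everywhere. Its paths belong to $W^{1,r}_{loc}$ for all $r<\infty$, and the weak derivative is a version of the mean square derivative. For each $s$, locally uniformly in $x$ and for small $t$,
\[
\E\big(\operatorname{diam}G(B(x,t))\big)^s\le Ct^s.
\]
\end{lemma}
\begin{proof}
The first statement is \ref{A:rademacher}. Being Gaussian, the difference quotients are locally bounded in $L^r(\P)$, and they converge in $L^r(\P)$ at almost every point. So they converge in $L^r(\P\otimes dx)$ over compact sets and, along a subsequence, almost surely in $L^r_{loc}$. This gives the second statement, with $\E|d_xG|^r$ locally bounded. For $r$ larger than the dimension, Morrey's inequality bounds $(\operatorname{diam}G(B(x,t)))^r$ by $Ct^r$ times the average of $|dG|^r$ on $B(x,t)$. The last statement follows by taking $r\ge s$ and expectations.
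\end{proof}

\emph{Step 1: regression.} Let $\dim S_{p_0}=s$, and let $\Pi\colon\R^n\to\R^s$ be linear and injective on the direction of $S_{p_0}$. The vector $\xi=\Pi X(p_0)$ has a bounded continuous density $\varphi$. Write
\[
X(p)=X^0(p)+H(p)\xi,\qquad H(p)=\operatorname{Cov}(X(p),\xi)\operatorname{Var}(\xi)^{-1}.
\]
Then $X^0$ is independent of $\xi$, the matrix $H$ is locally Lipschitz, and $\im H(p)$ lies in the direction of $S_p$. Since $\Pi H(p_0)$ is the identity, on a neighborhood $M'$ of $p_0$ we can define
\[
G(p,q)=(\Pi H(p))^{-1}\,\Pi(q-X^0(p)).
\]
This field is independent of $\xi$ and satisfies the hypotheses of Lemma \ref{lem:sobolev} in charts. If $(p,q)\in\mS_s$ and $p\in M'$, then $\im H(p)$ is the whole direction of $S_p$, so it contains $X(p)-q$ almost surely. Applying $\Pi$, we find
\begin{equation}\label{eq:regression}
Y(p,q)=H(p)\big(\xi-G(p,q)\big),\qquad(p,q)\in\mS_s,\ p\in M'.
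\end{equation}
By continuity and separability, almost surely this holds for all such $(p,q)$ at once. Countably many sets $M'$ cover $\{p\colon\dim S_p=s\}$. In particular, almost surely $X(p)\in S_p$ for all $p\in M$.

We may therefore assume that $W\subset\mS_s\cap(M'\times\R^n)$. Then the graph of $X$ meets $W$ exactly where $G=\xi$. If $s=0$, then $\xi$ and $G$ take values in $\R^0$, and $\varphi=1$.

\emph{Step 2: the null part.} By independence and Lemma \ref{lem:sobolev}, $\P\{\xi\in G(B(w,t))\}\le Ct^s$, locally uniformly in $w$. The covering argument of Section \ref{sec:mainproof} shows that the points of $Z(X)$ coming from $W_0$ are almost surely $\mH^d$-null.

\emph{Step 3: the coarea formula.} We may now assume that $W=g(B)$, where $g=(p,q)$ is a $\mC^1$ parametrization defined on an open set $O\subset\R^\ell$. Put $\hat G=G\circ g$. For almost every path and every Borel function $b\ge0$,
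\begin{equation}\label{eq:coarea}
\int_{\R^s}\int_M\sum_{\substack{x\in B,\ \hat G(x)=y\\p(x)=z}}b(x)\ d\mH^d(z)\,dy=\int_Bb(x)\,\mJ(d_xp,d_x\hat G)\,dx.
\end{equation}
Indeed, for $s=0$ this is the area formula. If $s\ge1$ and $\hat G$ is $\mC^1$, it follows from the coarea formula, the area formula on the level sets, and \eqref{eq:factor}. In general, by Lemma \ref{lem:sobolev} and \ref{A:sobolev}, $O$ is the union of a null set and of countably many sets on which $\hat G$ and $d\hat G$ agree with a $\mC^1$ map and its derivative. The null set meets almost every level of $\hat G$ in an $\mH^d$-null set, again by \ref{A:sobolev}.

Take $b(x)=\alpha(X^0+H\hat G(x),p(x))\,\varphi(\hat G(x))$. Since $p$ is injective on $B\cap\{Y\circ g=0\}$, the left hand side of \eqref{eq:coarea} is the conditional expectation of $\int_{Z(X)}\alpha\,d\mH^d$ given $X^0$. Thus
\begin{multline}\label{eq:pre}
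\E\int_{Z(X)}\alpha\,d\mH^d\\
=\int_B\E\left\{\alpha(X^0+H\hat G(x),p(x))\,\mJ(d_xp,d_x\hat G)\,\varphi(\hat G(x))\right\}dx.
\end{multline}

\emph{Step 4: the integrand.} Almost every $x\in B$ is a density point of $B$ at which $H\circ p$ is differentiable and $\hat G$ and $Y\circ g$ are mean square differentiable. Fix such an $x$, write $(p,q)=g(x)$, and let $\zeta=\xi-\hat G(x)$, a non-degenerate Gaussian vector. For bounded continuous $F$,
\begin{multline*}
\E\{F(X,d_x\hat G)\,|\,\zeta=v\}\,\rho_\zeta(v)\\
=\E\left\{F\big(X^0+H(\hat G(x)+v),d_x\hat G\big)\,\varphi(\hat G(x)+v)\right\}.
\end{multline*}
This holds for almost every $v$ by independence, and for every $v$ because both sides are continuous. At $v=0$ it is an identity between finite measures, so it extends to all Borel $F\ge0$. Hence the integrand in \eqref{eq:pre} equals
\[
\E\{\alpha(X,p)\,\mJ(d_xp,d_x\hat G)\,|\,\zeta=0\}\,\rho_\zeta(0).
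\]
By \eqref{eq:regression}, $X(p)-q=H(p)\zeta$. So conditioning on $\zeta=0$ is conditioning on $X(p)=q$, and $\rho_\zeta(0)=J_s(H(p))\rho_{X(p)}(q)$. Differentiating \eqref{eq:regression} at the density point $x$ gives
\[
d_x(Y\circ g)=-H(p)\,d_x\hat G+d_x(H\circ p)\,\zeta.
\]
Given $\zeta=0$, we therefore have
\[
J_s(H(p))\,\mJ(d_xp,d_x\hat G)=\mJ(d_xp,d_x(Y\circ g))=\mJ(\pr_M,d_{g(x)}Y)\,J_\ell(d_xg).
\]
Substituting in \eqref{eq:pre} proves \eqref{eq:gauss}. \qed

\begin{proof}[Proof of Corollary \ref{cor:degenerate}]
By Fernique's theorem, the local $\mC^1$ norms of $X$ are square integrable. So $X$ is locally Lipschitz in mean square, and the matrix $H$ of Step 1 is $\mC^1$. The set $\widetilde W^s$ is open in $W^s$ and $(s+d)$-rectifiable. By Theorem \ref{thm:gauss}, it suffices to show that almost surely every transverse intersection $w\in W^s$ lies in $\widetilde W^s$.

Let $P=\mathrm{Id}-H(\Pi H)^{-1}\Pi$, a projection of rank $n-s$. By \eqref{eq:regression}, almost surely the $\mC^1$ map $PY|_W$ vanishes on $W^s\cap(M'\times\R^n)$. If $Y(w)=0$ and $d_w(Y|_W)$ is onto, then $d_w(PY|_W)=P\,d_w(Y|_W)$ has rank $n-s$. Near $w$, some $n-s$ components of $PY|_W$ thus cut out a $\mC^1$ submanifold of dimension $s+d$ that contains $W^s$.
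\end{proof}

\subsection{Proof of Theorem \ref{thm:ito}}
For the divergence we need a lower bound on numbers of preimages that holds for merely continuous maps.

\begin{lemma}\label{lem:grid}
Let $D\subset\R^k$ be open and let $g\colon D\to\R^k$ be continuous. For $\sigma\in\{0,1\}^k$, define $g^\sigma$ by $g_i^\sigma(y)=g_i(y)+\sigma_iy_i$. Then
\[
\sum_\sigma\int_{\R^k}\#(g^\sigma)^{-1}(b)\,db\ge4^{-k}|D|.
\]
\end{lemma}
\begin{proof}
The measure of $D$ is approximated by that of finite disjoint unions of closed cubes in $D$. So it suffices to prove the inequality for the restriction of $g$ to a closed cube $C$. Let $T$ be the corresponding sum, which we may assume finite. We use the maximum norm on $\R^k$.

Fix $\delta>0$. For $a\in[0,\delta)^k$, let $P$ be the set of $y\in C$ such that $g^\sigma(y)\in a+\delta\Z^k$ for some $\sigma$. The average of $\#P$ over $a$ is at most $T\delta^{-k}$, so we can fix $a$ with $\#P\le T\delta^{-k}$. The compact sets
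\[
P_\eta=\{y\in C\colon\dist(g^\sigma(y),a+\delta\Z^k)\le\eta\text{ for some }\sigma\}
\]
decrease to $P$. Fix $\eta<\delta/2$ such that every point of $P_\eta$ is within $\delta$ of $P$.

Let $r_i\colon\R\to\R$ be the continuous function that sends $t$ to the nearest point of $a_i+\delta(\Z+\frac12)$ when $\dist(t,a_i+\delta\Z)\ge\eta$, and is affine on the remaining intervals. Then $|r_i(t)-t|\le\delta/2$. Define $F\colon C\to\R^k$ by
\[
F_i(y)=r_i(g_i(y)+y_i)-r_i(g_i(y)).
\]
This map is continuous and moves points by at most $\delta$. By Brouwer's theorem, applied to $y\mapsto z+y-F(y)$, its image contains every $z\in C$ at distance at least $\delta$ from $\partial C$.

If $y\notin P_\eta$, there is an index $i$ such that both $g_i(y)$ and $g_i(y)+y_i$ are at distance more than $\eta$ from $a_i+\delta\Z$. Then $F_i(y)\in\delta\Z$. So $F(C\setminus P_\eta)$ is Lebesgue null, while $F(P_\eta)$ lies within $2\delta$ of $P$. Hence $|F(C)|\le(4\delta)^k\#P\le4^kT$. Letting $\delta\to0$ gives $|C|\le4^kT$.
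\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ito}]
If the second moments are finite, then $X$ is Lipschitz in mean square, and $X(p)$ is non-degenerate and independent of $d_pX$. The formula is Theorem \ref{thm:gauss} with $W=D\times\{u\}$.

Otherwise, after permuting the components and the coordinates, we have $\int\tau_1^2\,d\mu_1(\tau)=\infty$. The restriction of $X$ to $\R^k\times\{0\}$ has the same property, and none of its spectral measures is carried by a hyperplane. By \ref{A:slice} and stationarity, it suffices to treat this restriction, so we assume $m=k$. Suppose that $\E\#(X^{-1}(u)\cap D)<\infty$. By stationarity, the expected counting measure of $X^{-1}(u)$ is then $\lambda$ times the Lebesgue measure, with $\lambda<\infty$.

Let $X_i^T$ be the part of $X_i$ with frequencies $|\tau|\le T$ in its spectral representation, and let $\Lambda_i=\int_{|\tau|\le T}\tau\tau^{\top}d\mu_i(\tau)$. These matrices increase with $T$ and are positive definite for large $T$. The largest eigenvalue of $\Lambda_1$ tends to infinity. Take an orthonormal basis $(e_i)$ in which $e_1$ is an eigenvector for that eigenvalue, and put
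\[
v_i=\frac{\Lambda_i^{-1}e_i}{\langle e_i,\Lambda_i^{-1}e_i\rangle^{1/2}},\qquad\xi_i=X_i^T(0),\qquad\zeta_i=\langle v_i,\nabla X_i^T(0)\rangle.
\]
The $2k$ variables $\xi_i,\zeta_i$ are independent, and each $\zeta_i$ has variance one. Regression on them gives, near the origin,
\[
X_i(p)=X_i^0(p)+h_i(p)\big(\xi_i+\zeta_i\,y_i(p)\big),
\]
where $X^0$ is continuous and independent of $(\xi,\zeta)$, and
\[
h_i(p)=\frac{\E\{X_i(p)\xi_i\}}{\E\xi_i^2},\qquad y_i(p)=\frac1{h_i(p)}\int_{|\tau|\le T}\langle v_i,\tau\rangle\sin\langle\tau,p\rangle\,d\mu_i(\tau).
\]
These functions are smooth near the origin, with $h_i(0)=1$, $y_i(0)=0$ and
\[
\nabla y_i(0)=\Lambda_iv_i=\langle e_i,\Lambda_i^{-1}e_i\rangle^{-1/2}e_i.
\]
So $y=(y_1,\dots,y_k)$ is a diffeomorphism on small balls $B_r=B(0,r)$, and $\Delta_T=|\det d_0y|\to\infty$ as $T\to\infty$.

Put $g_i=(X_i^0-u_i)/h_i$ and $\Phi_t=(g_i+t_iy_i)_{i=1}^k$. The equation $X(p)=u$ reads $\Phi_\zeta(p)=-\xi$. By independence,
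\[
\lambda|B_r|=\E\int_{\R^k}\int_{\R^k}\#\big(\Phi_t^{-1}(b)\cap B_r\big)\,\rho_\xi(-b)\,\rho_\zeta(t)\,db\,dt.
\]
Restrict $t$ to $[0,2]^k$, where $\rho_\zeta\ge c_k>0$, and let $m_r$ be the infimum of $\rho_\xi(-\Phi_t(p))$ over $t\in[0,2]^k$ and $p\in B_r$. Applying Lemma \ref{lem:grid} to $\Phi_t\circ y^{-1}$, we get
\begin{align*}
\lambda|B_r|&\ge c_k\,\E\Big\{m_r\int_{[0,1]^k}\sum_{\sigma}\int_{\R^k}\#\big(\Phi_{t+\sigma}^{-1}(b)\cap B_r\big)\,db\,dt\Big\}\\
&\ge c_k4^{-k}\,|y(B_r)|\ \E m_r.
\end{align*}
As $r\downarrow0$, the variable $m_r$ increases to $\rho_\xi(u-X^0(0))$, whose mean is $\rho_{X(0)}(u)$. Therefore
\[
\lambda\ge c_k4^{-k}\,\Delta_T\,\rho_{X(0)}(u).
\]
Letting $T\to\infty$ contradicts $\lambda<\infty$.
\end{proof}

\appendix
\section{Tools from measure theory}
Besides the area and coarea formulas for $\mC^1$ maps \cite[Section 3.2]{Fe}, we use the following results.
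\begin{enumerate}[label=(A\arabic*)]
\item\label{A:diff} \emph{Differentiation} \cite[Theorems 7.14 and 7.15]{Ru}. Let $\mu$ be a locally finite Borel measure on an open subset of $\R^\ell$, and let $Q$ be a bounded Borel neighborhood of $0$. As $\e\to0$, the ratio $\mu(x+\e Q)/|\e Q|$ tends to the density of the absolutely continuous part of $\mu$ for Lebesgue almost every $x$. It tends to $+\infty$ almost everywhere with respect to the singular part.
\item\label{A:frostman} \emph{Frostman's lemma} \cite[Theorem 8.8]{Ma}. A Borel set $D\subset\R^\ell$ with $\mH^d(D)>0$ carries a nonzero finite measure $\sigma$ such that $\sigma(B(x,t))\le t^d$ for all $x$ and $t$. For $d=0$, take a Dirac mass.
\item\label{A:select} \emph{Jankov-von Neumann theorem} \cite[Theorem 18.1]{Ke}. The projection of a Borel subset of a product of two Polish spaces is universally measurable, and the set has a universally measurable section over it.
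\item\label{A:meas} \emph{Measurability} \cite{De}. If $\mF$ is Polish and $D\subset\mF\times M$ is Borel, then $f\mapsto\mH^d\{p\colon(f,p)\in D\}$ is universally measurable.
\item\label{A:rademacher} \emph{Rademacher's theorem} \cite[Chapter 6]{BL}. A locally Lipschitz map from an open subset of $\R^\ell$ to a Hilbert space is differentiable almost everywhere.
\item\label{A:sobolev} \emph{Sobolev maps.} Let $O\subset\R^\ell$ be open and let $G\in W^{1,r}_{loc}(O,\R^s)$ be continuous, with $r>\ell\ge s\ge1$. Then
\[
\int_EJ_s(d_xG)\,dx=\int_{\R^s}\mH^{\ell-s}(E\cap G^{-1}(y))\,dy
\]
for every measurable $E\subset O$, by \cite[Theorem 1.1]{MSZ}. Up to a null set, $O$ is a countable union of Borel sets on each of which $G$ and $dG$ agree with a $\mC^1$ map and its derivative \cite[3.1.16]{Fe}.
\item\label{A:slice} \emph{Eilenberg's inequality} \cite[2.10.25]{Fe}. For every Borel set $E\subset\R^k\times\R^d$,
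\[
\int_{\R^d}\#\big(E\cap(\R^k\times\{t\})\big)\,dt\le\mH^d(E).
\]
\end{enumerate}

\end{document}
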